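\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\aplim}{\mathop{\text{\rm ap-lim}}}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Rigidity and maximal normal traces by one test function]
{Rigidity and maximal normal traces\\ of divergence-measure fields by one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leonardi and Saracco proved that a bounded divergence-measure field in the plane has a classical one-sided trace at almost every point of a rectifiable set where its weak normal trace is maximal. We give a short, direct proof: we test the Gauss--Green formula with a tent-shaped function and expand a square. No compactness argument and no Liouville theorem is needed, and the proof also works in dimension $3$. The same test function gives their rigidity theorems in a few lines, as well as quadratic rigidity in $\R^3$.
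\end{abstract}

\maketitle

\section{Introduction}

Bounded vector fields whose divergence is a measure appear in conservation laws, in continuum mechanics and in variational problems with linear growth. Since the work of Anzellotti~\cite{Anz} they are known to have a \emph{weak normal trace} on hypersurfaces, defined through integration by parts; see also~\cite{ACM,CF}. In general this trace is not a pointwise limit of the field in any sense (see the examples in~\cite{CDIN,LS}). The main result of Leonardi and Saracco~\cite{LS} is that, in the plane, a classical trace does exist where the weak one is as large as possible. The purpose of this note is to give a simpler proof of that result.

Their argument rests on the following Liouville-type property.

\begin{defin}[\cite{LS}]\label{def:rigidity}
Let $\varphi:[0,+\infty)\to[0,+\infty)$ be convex and vanish exactly at $0$. The \emph{$\varphi$-rigidity} property holds in $\R^n$ if $\eta=0$ is the only field $\eta\in L^\infty(\R^n;\R^n)$ which vanishes on $\{x_n<0\}$, has zero distributional divergence in $\R^n$, and satisfies $\eta_n\ge\varphi(|\eta|)$ almost everywhere.
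\end{defin}

\begin{thm}[rigidity]\label{thm:rigidity}
The $\varphi$-rigidity property holds in $\R^n$ in each of these cases:
\begin{itemize}
\item[(i)] $n\ge2$ and $\varphi(t)=ct$, with $c>0$;
\item[(ii)] $n=2$ and $\varphi$ is arbitrary;
\item[(iii)] $n=3$ and $\varphi(t)=ct^2$, with $c>0$.
\end{itemize}
\end{thm}

Cases (i) and (ii) are Theorems 1.2 and 1.3 of~\cite{LS}. That paper shows that quadratic rigidity fails for $n\ge4$ and leaves (iii) open. We now state the trace theorem; the notation is recalled in Section~\ref{sec:prelim}.

\begin{thm}[maximal traces]\label{thm:main}
Let $n\in\{2,3\}$, let $\xi\in\DM(\R^n)$, and let $S\subset\R^n$ be an oriented, countably $\Hs^{n-1}$-rectifiable set. For $\Hs^{n-1}$-a.e.\ $x_0\in S$ at which $[\xi\cdot\nu_S](x_0)=\|\xi\|_\infty$, we have
\begin{equation}\label{eq:main}
\lim_{r\to0^+}\frac1{r^n}\int_{B_r^-(x_0)}\big|\xi(x)-\|\xi\|_\infty\,\nu_S(x_0)\big|^2\,dx=0\,.
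\end{equation}
In particular, $\aplim_{x\to x_0^-}\xi(x)=\|\xi\|_\infty\,\nu_S(x_0)$.
\end{thm}

For $n=2$ this is~\cite[Theorem 1.4]{LS}. The proof given there is by contradiction. One extracts a weak-$*$ limit of blow-ups, identifies its divergence and its normal trace, and passes a quadratic constraint to the limit by Jensen's inequality. One then applies Theorem~\ref{thm:rigidity}(ii), which is proved separately by mollification and an analysis of the field at infinity.

The other closest work is the earlier paper of Chambolle, Goldman and Novaga~\cite[Section 3.2]{CGN}. For $n=2,3$ they show that a calibrating field with divergence in $L^n$ has a Lebesgue point at each point of the reduced boundary of the calibrated set. They integrate by parts on flat cylinders, estimate the flux through the lateral boundary, and solve a nonlinear differential inequality in the radius. Their hypotheses differ from ours, but the use of wide, flat regions and the dimensional threshold $n\le3$ are already in their work. Both~\cite{CGN} and~\cite{LS} also use the uniform convexity of the unit ball, as we do.

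Our proof consists of the Gauss--Green formula and the inequality
\begin{equation}\label{eq:square}
|z-p|^2\le|p-\nu|^2+2(\nu-z)\cdot p\qquad\text{for } |z|\le1=|\nu|,\ p\in\R^n,
\end{equation}
in which the right side exceeds the left by exactly $1-|z|^2$. The point is to compare the field $z$ with the gradient $p$ of a test function, rather than with the normal $\nu$. After integration, the last term of~\eqref{eq:square} is negligible by Gauss--Green. The term $|p-\nu|^2$ does not involve the field. In the plane, if the test function lives on a trapezoid of height $1$ with sides of slope $\e$, its integral is exactly $\e$. Theorem~\ref{thm:rigidity} plays no role in this argument.

Two further ingredients are classical. For $n=3$ we use the usual logarithmic cut-off. Also, comparison with long thin triangles is the familiar way to see that a $1$-Lipschitz function with a directional derivative equal to $1$ is differentiable (cf.~\cite{Fit}). That fact is a close relative of Theorem~\ref{thm:main} for planar divergence-free fields.

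Section~\ref{sec:prelim} collects the standard facts that we need and introduces the test function. Section~\ref{sec:rigidity} proves Theorem~\ref{thm:rigidity}. Section~\ref{sec:traces}, which is independent of Section~\ref{sec:rigidity}, proves Theorem~\ref{thm:main} and ends with the application to capillarity.

\section{Preliminary notions}\label{sec:prelim}

\subsection{Notation}
We write $x=(\hat x,x_n)\in\R^{n-1}\times\R$, $t^+=\max\{t,0\}$ and $B_r=B_r(0)$. The space $\DM(\R^n)$ consists of the fields in $L^\infty(\R^n;\R^n)$ whose distributional divergence is a Radon measure. If $S$ is oriented by the unit normal $\nu_S$ and $x_0\in S$, we set
\[
B_r^-(x_0)=\{x\in B_r(x_0):\ (x-x_0)\cdot\nu_S(x_0)<0\}\,.
\]
As in~\cite{LS}, $\aplim_{x\to x_0^-}\xi(x)=w$ means that $\{x\in B_1^-(x_0):|\xi(x)-w|\ge\alpha\}$ has Lebesgue density $0$ at $x_0$ for every $\alpha>0$. Thus the last assertion of Theorem~\ref{thm:main} follows from~\eqref{eq:main} by Chebyshev's inequality.

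\subsection{The weak normal trace}\label{sec:wnt}
We recall the definition from~\cite[Section 3]{ACM}. Let $\xi\in\DM(\R^n)$ and let $\Omega$ be a bounded open set of class $C^1$, with outer normal $\nu_\Omega$. The weak normal trace is the function $[\xi\cdot\nu_\Omega]\in L^\infty(\de\Omega;\Hs^{n-1})$ such that
\begin{equation}\label{eq:GG}
\int_\Omega\xi\cdot\nabla\psi\,dx+\int_\Omega\psi\,d\dive\xi=\int_{\de\Omega}\psi\,[\xi\cdot\nu_\Omega]\,d\Hs^{n-1}
\end{equation}
for all $\psi\in C_c^\infty(\R^n)$. The formula extends to compactly supported Lipschitz functions $\psi$, because their mollifications converge uniformly and in $W^{1,1}$.

An oriented, countably $\Hs^{n-1}$-rectifiable set $S$ is, up to an $\Hs^{n-1}$-null set, a countable disjoint union of Borel sets $N_i\subset\de\Omega_i$, with $\Omega_i$ as above and $\nu_S=\nu_{\Omega_i}$ on $N_i$. By definition, $[\xi\cdot\nu_S]=[\xi\cdot\nu_{\Omega_i}]$ on $N_i$.

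At $\Hs^{n-1}$-a.e.\ $x_0\in\de\Omega$ we have, as $r\to0^+$,
\begin{equation}\label{eq:good}
\int_{\de\Omega\cap B_r(x_0)}\big|[\xi\cdot\nu_\Omega]-[\xi\cdot\nu_\Omega](x_0)\big|\,d\Hs^{n-1}
+|\dive\xi|\big(\Omega\cap B_r(x_0)\big)=o(r^{n-1})\,.
\end{equation}
For the first term this is the Lebesgue point theorem on $\de\Omega$. For the second, recall that if a positive Radon measure $\mu$ vanishes on a Borel set $A$, then $\mu(B_r(x_0))=o(r^{n-1})$ at $\Hs^{n-1}$-a.e.\ $x_0\in A$ (see~\cite[Theorem 2.56]{AFP}). Take $\mu=|\dive\xi|\llcorner\Omega$ and $A=\de\Omega$.

\subsection{Tents}
Let $f:\R^{n-1}\to[0,+\infty)$ be Lipschitz with compact support. The \emph{tent} with profile $f$ is the compactly supported Lipschitz function
\[
\psi_f(x)=\big(f(\hat x)-|x_n|\big)^+ .
\]
Almost everywhere, $\nabla\psi_f=(\nabla f,\mp1)$ on the sets $T_f^\pm=\{0<\pm x_n<f(\hat x)\}$, and $\nabla\psi_f=0$ outside them.

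For $n=2,3$ and $0<\e<1$ we shall use the profiles
\[
f_\e(\hat x)=\begin{cases}
\min\{1,(2-\e|\hat x|)^+\}&\text{if }n=2,\\
\min\{1,(1-\e\log|\hat x|)^+\}&\text{if }n=3.
\end{cases}
\]
They equal $1$ on $\{|\hat x|\le1\}$, and
\begin{equation}\label{eq:cost}
\int_{T_{f_\e}^\pm}|\nabla f_\e|^2\,dx\le2\pi\e\,.
\end{equation}
Indeed, for $n=2$ the integrand equals $\e^2$ on two triangles of total area $1/\e$ and vanishes elsewhere. For $n=3$, since $f_\e\le1$, the integral is at most $2\pi\e^2\int_1^{\exp(1/\e)}ds/s=2\pi\e$.

\section{Proof of the rigidity theorem}\label{sec:rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $\eta=(\hat\eta,\eta_n)$ satisfy the three conditions in Definition~\ref{def:rigidity}. Testing $\dive\eta=0$ with a tent $\psi_f$, and writing $T=T_f^+$, we get
\begin{equation}\label{eq:flux}
\int_T\eta_n\,dx=\int_T\hat\eta\cdot\nabla f\,dx\le\int_T|\eta|\,|\nabla f|\,dx\,.
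\end{equation}
Fix an arbitrary $h>0$. Recall that $\eta_n\ge0$, and that $\eta$ vanishes wherever $\eta_n$ does.

(i) Take $f(\hat x)=(h-\e|\hat x|)^+$ with $\e=c/2$. Then~\eqref{eq:flux} gives $\int_T\eta_n\le\frac12\int_T\eta_n$, so $\eta=0$ on $T$. As $h\to+\infty$, the cones $T$ fill $\{x_n>0\}$.

(ii) Take the same $f$, now with $\e>0$ small, so that $T$ has area $h^2/\e$. Fix $\delta>0$ and put $C=\delta/\varphi(\delta)$. Since $\varphi(t)/t$ is non-decreasing, $t\le\delta+C\varphi(t)$ for all $t\ge0$. Hence $|\eta|\le\delta+C\eta_2$, and~\eqref{eq:flux} gives
\[
(1-\e C)\int_T\eta_2\,dx\le\delta h^2 .
\]
As $\e\downarrow0$, the triangles $T$ increase to the strip $\R\times(0,h)$. The integral of $\eta_2$ over the strip is therefore at most $\delta h^2$ for every $\delta>0$, and so $\eta=0$ there.

(iii) Since $|\eta||\nabla f|\le\frac12\eta_3+\frac1{2c}|\nabla f|^2$, inequality~\eqref{eq:flux} gives $c\int_T\eta_3\le\int_T|\nabla f|^2$. Take $f(\hat x)=hf_\e(\hat x/h)$. Then $T\supset B_h\cap\{x_3>0\}$, and $\int_T|\nabla f|^2\le2\pi\e h^3$ by~\eqref{eq:cost}. Letting $\e\to0$ shows that $\eta=0$ on $B_h$.
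\end{proof}

\section{The trace at points of maximal normal trace}\label{sec:traces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the definition of $[\xi\cdot\nu_S]$, we may assume that $S=\de\Omega$, with $\Omega$ bounded, open and of class $C^1$, and that $x_0$ satisfies~\eqref{eq:good}. The case $\xi=0$ is trivial, so we normalize:
\[
x_0=0,\qquad \nu:=\nu_\Omega(0)=e_n,\qquad [\xi\cdot\nu_\Omega](0)=\|\xi\|_\infty=1\,.
\]
Fix $\e\in(0,1)$ and write $\psi=\psi_{f_\e}$, $T=T^-_{f_\e}$ and $\xi_r(y)=\xi(ry)$.

Test~\eqref{eq:GG} with $\psi(x/r)$, once for the constant field $\nu$ and once for $\xi$. Subtracting and changing variables, we find
\[
r^{n-1}\int_{\Omega/r}(\nu-\xi_r)\cdot\nabla\psi\,dy
=\int_{\de\Omega}\psi\Big(\frac xr\Big)\big(\nu\cdot\nu_\Omega-[\xi\cdot\nu_\Omega]\big)\,d\Hs^{n-1}
+\int_\Omega\psi\Big(\frac xr\Big)\,d\dive\xi\,.
\]
The right side is $o(r^{n-1})$, by~\eqref{eq:good} and the continuity of $\nu_\Omega$. On the left, the integrand is uniformly bounded and supported in a fixed ball, and $\Omega/r\to\{y_n<0\}$ locally in measure. In that half-space $\nabla\psi$ vanishes a.e.\ outside $T$. Therefore
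\begin{equation}\label{eq:error}
\int_T(\nu-\xi_r)\cdot\nabla\psi\,dy\longrightarrow0\qquad\text{as }r\to0^+ .
\end{equation}

On $T$ we have $\nabla\psi=\nu+(\nabla f_\e,0)$. In particular, $\nabla\psi=\nu$ on $B_1^-(0)\subset T$. Inequality~\eqref{eq:square}, with $z=\xi_r$ and $p=\nabla\psi$, now gives
\[
\int_{B_1^-(0)}|\xi_r-\nu|^2\,dy\le\int_T|\xi_r-\nabla\psi|^2\,dy
\le\int_T|\nabla f_\e|^2\,dy+2\int_T(\nu-\xi_r)\cdot\nabla\psi\,dy\,.
\]
By~\eqref{eq:cost} and~\eqref{eq:error}, the upper limit of the left side as $r\to0^+$ is at most $2\pi\e$. Since $\e$ is arbitrary, \eqref{eq:main} follows.
\end{proof}

\begin{rem}
The proof uses the bound $|\xi|\le1$ only near $x_0$. It is therefore enough to assume that $|\xi|\le[\xi\cdot\nu_S](x_0)$ a.e.\ in a neighbourhood of $x_0$; the limit is then $[\xi\cdot\nu_S](x_0)\,\nu_S(x_0)$.
\end{rem}

\begin{rem}
The dimension enters only through~\eqref{eq:cost}. For a general profile, $\int_{T_f^-}|\nabla f|^2=\frac49\int_{\R^{n-1}}|\nabla(f^{3/2})|^2$. If $n\ge4$ and $f=1$ on the unit ball of $\R^{n-1}$, this quantity cannot be made small, because that ball has positive capacity. We make no claim about Theorem~\ref{thm:main} for $n\ge4$.
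\end{rem}

\subsection{Weakly-regular domains and capillarity}
A bounded open set $\Omega$ is \emph{weakly-regular} if its perimeter is finite and equals $\Hs^{n-1}(\de\Omega)$. For such a set, and for any bounded field $\xi$ on $\Omega$ whose divergence is a finite measure, formula~\eqref{eq:GG} holds with a bounded function $[\xi\cdot\nu_\Omega]$ on the reduced boundary $\de^*\Omega$; see~\cite[Section 3]{SS}. Our proof then gives the following statement, which for $n=2$ is~\cite[Corollary 5.3]{LS}.

\begin{cor}\label{cor:weak}
Let $n\in\{2,3\}$, let $\Omega\subset\R^n$ be weakly-regular, and let $\xi$ be a field on $\Omega$ with $|\xi|\le1$ whose divergence is a finite measure. Then $\aplim_{x\to x_0^-}\xi(x)=\nu_\Omega(x_0)$ for $\Hs^{n-1}$-a.e.\ $x_0\in\de\Omega$ at which $[\xi\cdot\nu_\Omega](x_0)=1$.
\end{cor}

\begin{proof}
Extend $\xi$ by zero, and let $\dive\xi$ still denote its divergence in $\Omega$. Almost every $x_0\in\de\Omega$ belongs to $\de^*\Omega$ and satisfies~\eqref{eq:good}, for the same reasons as before. Take such a point as the origin and set $\nu=\nu_\Omega(0)$. The previous proof used the $C^1$ regularity of $\Omega$ only to know that $\Omega/r$ converges locally in measure to $\{y\cdot\nu<0\}$, and that
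\[
\int_{\de\Omega\cap B_r}(1-\nu\cdot\nu_\Omega)\,d\Hs^{n-1}=o(r^{n-1})\,.
\]
Both facts hold at every point of $\de^*\Omega$, by the definition of the reduced boundary and De Giorgi's theorem~\cite[Theorem 3.59]{AFP}.
\end{proof}

For instance, let $Tu=\nabla u/\sqrt{1+|\nabla u|^2}$ satisfy the prescribed mean curvature equation $\dive Tu=H$ in a weakly-regular domain $\Omega$, with $H$ bounded. Suppose that $[Tu\cdot\nu_\Omega]=1$ almost everywhere on $\de\Omega$; this is the weak verticality condition that describes the extremal case in~\cite{LS18}. By Corollary~\ref{cor:weak}, $Tu$ has the classical trace $\nu_\Omega$ at almost every boundary point. This recovers the application given in~\cite{LS} for $\Omega\subset\R^2$ and extends it to $\Omega\subset\R^3$.

\end{document}
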